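\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Hilbert property for abelian quotients of products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

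\begin{abstract}
Let $A$ be a product of elliptic curves over $\Q$, taken from an explicit set of density one. We prove the conjecture of Campana and Corvaja--Zannier on the potential weak Hilbert property for $A/G$ in two cases: when $G$ is an abelian group of automorphisms of prime power order, and when $G$ is a cyclic group of any order that acts freely outside a finite set. These quotients include terminal Calabi--Yau varieties of arbitrarily large dimension. The rational points come from Heegner points, and a reciprocity law of Kolyvagin type prevents them from lifting to covers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hilbert's irreducibility theorem says that the rational points of a projective space cannot all be lifted to finitely many covers. Here a \emph{cover} of a normal variety $X$ over a number field $k$ is a finite surjective morphism $Z\to X$ with $Z$ normal and integral. One says that $X$ has the \emph{Hilbert property} if, for any finite family of covers of degree at least two, the points of $X(k)$ that lift to none of them are Zariski dense \cite{Ser08}. Corvaja and Zannier \cite{CZ17} showed that a smooth projective variety with this property is simply connected. They defined the \emph{weak Hilbert property} by allowing only covers that are not \'etale. The conjecture of Campana and Corvaja--Zannier \cite[Conjecture~1.7]{CDJLZ} predicts that a smooth projective variety with potentially dense rational points has the weak Hilbert property over a finite extension.

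The conjecture is known for abelian varieties \cite{CDJLZ}, which makes their finite quotients the natural next case. It was proved for Kummer surfaces in \cite{Dem21,GM23}, and for Kummer varieties of hyperelliptic Jacobians by Gvirtz-Chen and Huang \cite{GH22}. These proofs use elliptic fibrations or rational curves. The recent preprint \cite{PH26} on generalized Kummer varieties contains a criterion for general finite quotients, in terms of \'etale covers of the free locus.

The difficulty is arithmetic. For $A/G$ to have the Hilbert property, infinitely many twists of $A$ by $G$-extensions of one number field must have dense rational points. For cyclic groups, explicit geometric constructions of rank growth are available in degrees $2,3,4,6$ (see \cite{Kas14}). In this article we use Heegner points, which allow cyclic groups of every order.

\subsection{Main results: cyclotomic actions}

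\begin{definition}\label{de:admissible}
An elliptic curve $E$ over $\Q$ is \emph{admissible} if for every prime $q$,
\begin{description}
\item[(A1)] $E$ has no isogeny of degree $q$ over $\Q$;
\item[(A2)] some element of $\Gal(\Qb/\Q)$ acts on the Tate module $T_qE$ by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in a suitable basis.
\end{description}
\end{definition}

Both conditions hold if all $q$-adic representations of $E$ are surjective. This is the case for a Serre curve whose discriminant is not $\pm1$ or $\pm2$ times a square. Admissible curves therefore have density one, by a theorem of Jones \cite{Jon10}.

\begin{theorem}\label{th:cyclotomic}
Let $E_1,\dots,E_s$ be admissible elliptic curves, not necessarily distinct, and let $m\geq2$. Then
\[
\bigl((E_1\times\dots\times E_s)\otimes\Z[\zeta_m]\bigr)\big/\langle\zeta_m\rangle
\]
has the Hilbert property over a ring class field of an imaginary quadratic field.
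\end{theorem}

This variety has dimension $n=s\,[\Q(\zeta_m):\Q]$, and every nontrivial element of $\langle\zeta_m\rangle$ has age $n/2$. If $n\geq3$, it is therefore a singular terminal variety with torsion canonical class. It is not uniruled and has no crepant resolution. We know of no earlier proof of the theorem for any single curve $E_1$ and any prime $m\geq5$.

\begin{remark}
The extension of the ground field is expected to be necessary. Let $s=1$ and let $m\geq7$ be prime. David, Fearnley and Kisilevsky \cite{DFK07} conjecture that $L(E_1,\chi,1)=0$ for only finitely many Dirichlet characters $\chi$ of order $m$. By Kato's theorem \cite{Kat04}, only finitely many twists would then contribute $\Q$-points to the free locus of the quotient, and the Hilbert property would fail over $\Q$.
\end{remark}

\subsection{Main results: abelian groups}

\begin{theorem}\label{th:main}
Let $A$ be a product of admissible elliptic curves. Let $G$ be a finite abelian group of automorphisms of the abelian variety $A_{\Qb}$, and assume one of the following:
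\begin{enumerate}
\item the order of $G$ is a power of a prime;
\item $G$ acts freely outside a finite subset of $A(\Qb)$.
\end{enumerate}
Then every smooth projective model of $A/G$ over a number field has the weak Hilbert property over a finite extension. That is, the conjecture of Campana and Corvaja--Zannier holds for $A/G$.
\end{theorem}

In (1) there is no condition on the action. It applies, for example, to the cyclic power $A^m/(\Z/m\Z)$ for every prime power $m$.

\begin{remark}
We do not prove the conjecture for arbitrary abelian groups, or for arbitrary elliptic curves. In both cases our argument would need to control the divisibility of a twisted Heegner point by a prime other than the one at which it is congruent to an untwisted point.
\end{remark}

\subsection{Structure and strategy}

Rational points of $A/G$ come from the twists $A^\varphi$ by homomorphisms $\varphi\colon\Gal(\Qb/k)\to G$, as in \cite{Dem20}. Following \cite{GH22}, we sort covers of $A/G$ according to whether their pullback to $A$ is disconnected, ramified or \'etale. Disconnected covers are avoided by making $\varphi$ ramify at new primes. Ramified covers are avoided by \cite{CDJLZ}, once $A^\varphi(k)$ is dense.

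The \'etale covers need more than large rank. Heegner points on $A^\varphi$ are congruent to Heegner points on $A$, so their Kummer classes may stay in a fixed finite set, and then finitely many covers account for all of them. We therefore construct points that reduce to prescribed components of the fixed loci $A^g$ at the primes where $\varphi$ ramifies.

The construction is a form of Kolyvagin's derivative \cite{Kol90,Gro91}. We take it at split primes with unipotent Frobenius. Such primes are of the type used in \cite{MR04}, and split primes also appear in unpublished work of Jetchev, Nekov\'a\v r and Skinner. We use several Euler systems at once. Each new prime has Euler factor divisible by $p$ for one system and invertible for all the others, so that the components can be prescribed independently.

The initial points must be indivisible by $p$. Following Cornut \cite{Cor02}, we deduce this from equidistribution and from the surjectivity of the Abel--Jacobi map on supersingular divisors. Cornut's theorem was combined with Kolyvagin classes for a different purpose by \c{C}iperiani and Wiles \cite{CW08}. For groups of composite order we also use horizontal measures, an idea of Kriz and Nordentoft \cite{KN23}.

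Section~\ref{s:heegner} contains the input on Heegner points, Section~\ref{s:twists} constructs the twists, and Section~\ref{s:hilbert} proves the two theorems.

\subsection{Notations and conventions}\label{ss:notation}

\begin{itemize}
\item Number fields lie in $\Qb\subseteq\C$, and $\Gamma_k=\Gal(\Qb/k)$. Frobenius elements are arithmetic. Reduction at a place $w$ of $\Qb$ is written $\red_w$.
\item $E_1,\dots,E_s$ are admissible curves, $N$ is the product of their conductors, and $T_i=H_1(E_i(\C),\Z)$.
\item $G$ is a finite abelian group and $I\subseteq\Z[G]$ is the augmentation ideal. We fix $\Z[G]$-lattices $M_1,\dots,M_s$ such that $G$ acts faithfully on $M=\bigoplus_iM_i$, and put
\[
A=\prod_iE_i\otimes M_i,\qquad T=H_1(A(\C),\Z)=\bigoplus_iT_i\otimes M_i,\qquad T_G=T/IT.
\]
\item For $g\in G$, put $M^{(g)}=M\cap(g-1)(M\otimes\Q)$. If $g^m=1$, this is the kernel of $1+g+\dots+g^{m-1}$. We call $M$ \emph{tight} if $M=\sum_gM^{(g)}$. In that case $M^G=0$, so $T_G$ is a finite $\Gamma_\Q$-module killed by $|G|$.
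\item For a projective $k$-variety $W$ with an action of $G$ and a continuous homomorphism $\varphi\colon\Gamma_k\to G$, the twist $W^\varphi$ is normalized by
\[
W^\varphi(k)=\{x\in W(\Qb):\gamma x=\varphi(\gamma)x\text{ for all }\gamma\in\Gamma_k\}.
\]
\end{itemize}

\section{Heegner points in cyclic extensions}\label{s:heegner}

This section produces Euler systems whose initial terms are independent modulo a given prime. We fix an integer $m\geq2$ and an odd integer $h$ prime to $m$.

\subsection{Ring class fields}\label{ss:fields}

Choose a prime $d\nmid6Nm$ with $d\equiv-1\pmod{8N}$, and put $K=\Q(\sqrt{-d})$. Then $O_K^\times=\{\pm1\}$, and all primes dividing $N$ split in $K$. Choose a prime $r\nmid6Nm$ with $r\equiv-1\pmod{dh}$. It is inert in $K$. Write $K[c]$ for the ring class field of conductor $c$. The group
\[
\Gal(K[r^\infty]/K[1])=O_{K,r}^\times/\Z_r^\times\simeq\Z/(r+1)\Z\times\Z_r
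\]
has a unique subgroup $\Delta$ of order $h$. Our ground field will be $k=K[r^e]$ for some $e\geq1$, and $\Delta$ injects into $\Gal(k/K[1])$.

Let $\mathcal L$ be the set of primes $\ell\nmid6Nmdr$ that split in $K$ and satisfy $\ell\equiv1\pmod m$. Let $\mathcal N$ be the set of squarefree products of such primes. For $\ell\in\mathcal L$, the extension $K[\ell]/K[1]$ has cyclic group $(O_K/\ell)^\times/(\Z/\ell)^\times$ of order $\ell-1$. It is totally ramified above $\ell$ and unramified elsewhere. Let $K_\ell/K[1]$ be its subextension of degree $m$, with group $C_\ell$. For $n\in\mathcal N$, put
\[
k_n=k\prod_{\ell\mid n}K_\ell,\qquad C_n=\prod_{\ell\mid n}C_\ell .
\]
Then $\Gal(k_n/K[1])=\Gal(k/K[1])\times C_n$, and $C_\ell$ is the inertia group at every place above $\ell$. We let $\Delta$ act on $k_n$ through the first factor. Finally, put $F=\Q(E_1[m],\dots,E_s[m])$.

\begin{lemma}\label{le:image}
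The fields $k_n$ and $F$ are linearly disjoint over $\Q$. For every prime $q$, the action of $\Gamma_{k_n}$ on $E_i[q]$ is absolutely irreducible. In particular, $E_i(k_n)$ is torsion free.
\end{lemma}

\begin{proof}
The extension $k_n/\Q$ is Galois, solvable, and unramified at the primes dividing $6Nm$. It is thus linearly disjoint from $F$, from $\Q(E_i[2])$ and from $\Q(E_i[3])$. By (A1) and (A2), the image of $\Gamma_\Q$ on $E_i[q]$ contains two transvections with different fixed lines, and so contains $\SL_2(\F_q)$. The same holds for $\Gamma_{k_n}$: by disjointness if $q\leq3$, and because $\SL_2(\F_q)$ is perfect if $q\geq5$.
\end{proof}

\subsection{Euler systems at split primes}

Let $E$ be one of the $E_i$, and write $a_\ell=\ell+1-|E(\F_\ell)|$.

\begin{definition}
An \emph{Euler system} for $E$ is a family $y=(y_n)_{n\in\mathcal N}$ with $y_n\in E(k_n)$, satisfying the following for all $n\ell\in\mathcal N$ and all primes $\lambda\mid\ell$ of $K$. Here $\sigma_\lambda\in\Gal(k_n/K)$ is the Frobenius element.
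\begin{description}
\item[(E1)] $\Tr_{k_{n\ell}/k_n}y_{n\ell}=(a_\ell-\sigma_\lambda-\sigma_\lambda^{-1})y_n$.
\item[(E2)] $\red_w(y_{n\ell})=\frac{\ell-1}{m}\red_w(\sigma_\lambda^{-1}y_n)$ for every place $w$ above $\lambda$.
\end{description}
Euler systems form a $\Z[\Delta]$-module $\ES(E)$.
\end{definition}

By modularity \cite{BCDT}, there is a nonzero homomorphism $f\colon J_0(N)\to E$ such that $f\circ T_\ell=a_\ell f$ for the Hecke operators $T_\ell$ with $\ell\nmid N$. We take $f$ indivisible in $\Hom(J_0(N),E)$. Then $f$ is surjective on all Tate modules. Indeed, by (A1) its image in $T_qE$ is $q^aT_qE$ for some $a$, and $q^a$ then divides $f$. We also write $f(x)$ for $f((x)-(\infty))$ when $x\in X_0(N)$.

Let $B_0$ be the elliptic curve $\C/O_K$. Fix an ideal $\mathfrak N$ with $O_K/\mathfrak N\simeq\Z/N\Z$. A finite subgroup $\mathfrak a\subseteq B_0$ of order prime to $N$ defines a point $x(\mathfrak a)\in X_0(N)$, namely $B_0/\mathfrak a$ together with the image of $B_0[\mathfrak N]$. If $|\mathfrak a|$ divides $c$, this point is defined over $K[c]$. For each $\ell\in\mathcal L$, fix a subgroup $\mathfrak c_\ell\subseteq B_0$ of order $\ell$ that is not $O_K$-stable.

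\begin{lemma}\label{le:euler}
If $\mathfrak a$ is cyclic of order dividing $r^e$, there is $y\in\ES(E)$ with $y_1=f(x(\mathfrak a))$.
\end{lemma}

\begin{proof}
Put $x_n=x(\mathfrak a+\sum_{\ell\mid n}\mathfrak c_\ell)$ and $y_n=\Tr_{K[r^en]/k_n}f(x_n)$. The divisor $T_\ell x_n$ consists of $\sigma_\lambda x_n$, $\sigma_\lambda^{-1}x_n$, and the $\ell-1$ conjugates of $x_{n\ell}$ over $K[r^en]$; see \cite[Proposition~3.10]{Dar04}. This gives (E1).

At a place $w\mid\lambda$ the curve underlying $x_n$ is ordinary, and the kernel of reduction on its $\ell$-torsion is $O_K$-stable. So $\mathfrak c_\ell$ reduces to the \'etale subgroup of order $\ell$, and the isogeny $x_n\to x_{n\ell}$ reduces to the Verschiebung. Thus $\red_w(x_{n\ell})=\red_w(\sigma_\lambda^{-1}x_n)$ for all $w\mid\lambda$. Taking traces gives (E2).
\end{proof}

\subsection{Indivisibility of initial terms}

We quote two results. Let $\ell_0\nmid Nr$ be a prime inert in $K$, and fix a place $w_0$ above it. The residue field of $K[r^\infty]$ at $w_0$ is $\F_{\ell_0^2}$. Let $X^{\rm ss}\subseteq X_0(N)(\F_{\ell_0^2})$ be the set of supersingular points. Put $\mathcal G=\Gal(K[r^\infty]/K)$, and let $\mathcal G^{\rm rat}$ be the countable subgroup of Artin symbols of finite id\`eles with trivial component at $r$.

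\begin{theorem}[Cornut {\cite[Theorem~3.1]{Cor02}}, after Vatsal \cite{Vat02}]\label{th:cornut}
Let $\mathcal R\subseteq\mathcal G$ be a finite set whose elements are distinct modulo $\mathcal G^{\rm rat}$. Then every element of $(X^{\rm ss})^{\mathcal R}$ has the form $(\red_{w_0}(\sigma x(\mathfrak a)))_{\sigma\in\mathcal R}$ for a cyclic group $\mathfrak a$ of $r$-power order.
\end{theorem}

\begin{theorem}[Ihara \cite{Iha75}, Ribet \cite{Rib90}; see {\cite[\S4]{Cor02}}]\label{th:ihara}
Let $p\neq\ell_0$ be a prime. The quotient of $J_0(N)(\F_{\ell_0^2})\otimes\Z_p$ by the span of the differences of supersingular points is killed by $T_\ell-\ell-1$ for all primes $\ell\nmid Np\ell_0$.
\end{theorem}

\begin{proposition}\label{pr:indivisible}
Let $p$ be a prime dividing $m$, and let $R\geq1$. If $e$ is large enough, then for every $i$ the image of
\[
\ES(E_i)\to E_i(k)/pE_i(k),\qquad y\mapsto y_1,
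\]
contains a free $\F_p[\Delta]$-module of rank $R$.
\end{proposition}

\begin{proof}
We first check that $\Delta\cap\mathcal G^{\rm rat}=1$. Suppose that $u\in O_{K,r}^\times$ represents an element of the intersection. Then $u\in K^\times\Q_r^\times$, so $u/\bar u$ lies in $K$. It is a root of unity of odd order, hence equals $1$, and so $u\in\Z_r^\times$. As $\mathcal G$ is uncountable, some union $\mathcal R$ of $R$ cosets of $\Delta$ satisfies the hypothesis of Theorem~\ref{th:cornut}.

Let $E=E_i$. Choose $\ell_0\nmid Npdr$ whose Frobenius in $K(E[p])$ is a complex conjugation. Then $\ell_0$ is inert in $K$, and there is a nonzero homomorphism $\nu\colon E(\F_{\ell_0^2})\to\F_p$. Since $f$ is surjective on $p$-adic Tate modules, $\nu\circ f$ is nonzero on $J_0(N)(\F_{\ell_0^2})$. Since $E[p]$ is irreducible, $a_\ell\not\equiv\ell+1\pmod p$ for infinitely many $\ell$. By Theorem~\ref{th:ihara}, $\nu\circ f$ is not constant on $X^{\rm ss}$.

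Consider the $\Delta$-equivariant map
\[
E(k)/pE(k)\to\F_p^{\mathcal R}\simeq\F_p[\Delta]^R,\qquad P\mapsto(\nu(\red_{w_0}\sigma P))_{\sigma\in\mathcal R}.
\]
By Theorem~\ref{th:cornut}, a nonzero multiple of each standard basis vector is the image of a difference $f(x(\mathfrak a))-f(x(\mathfrak a'))$, once $e$ is large. By Lemma~\ref{le:euler}, $\ES(E)$ maps onto the target. We conclude because $\F_p[\Delta]$ is semisimple.
\end{proof}

\section{Rational points on twists}\label{s:twists}

We now construct twists of $A$ with large rank and with points that meet prescribed components.

\subsection{Component maps}

Assume that $M$ is tight. For $g\in G$, a point of $A^g(\C)$ is represented by some $x\in T\otimes\R$ with $(g-1)x\in T$. Sending it to the class of $(g-1)x$ defines a $G$-invariant homomorphism
\[
\beta_g\colon\pi_0(A^g_{\Qb})\to T_G.
\]
Over $\Z[1/(N|G|)]$, the fixed scheme of $g$ in the abelian scheme extending $A$ is smooth and proper. Reduction at a place $w\nmid N|G|$ therefore identifies the geometric component groups of its two fibres.

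Let $\varphi\colon\Gamma_k\to G$ be a homomorphism. A \emph{ramified pair} $(w,g)$ consists of a finite place $w\nmid N|G|$ of $\Qb$ and an element $g$ in the image under $\varphi$ of the inertia group at $w$. Inertia acts trivially on reductions, so $\red_w(z)$ is fixed by $g$ for every $z\in A^\varphi(k)$. Applying $\beta_g$ to its component gives a $G$-invariant homomorphism
\[
c_{w,g}\colon A^\varphi(k)\to T_G.
\]

\begin{definition}\label{de:rich}
Let $S$ be a finite set of primes, and let $L/k$ be the extension cut out by $\varphi$. We say that $\varphi$ is \emph{rich outside $S$} if the following hold.
\begin{description}
\item[(R1)] The images of the inertia groups at places not above $S$ generate $G$.
\item[(R2)] Every character of $G$ that occurs in $M\otimes\C$ occurs in each $E_i(L)\otimes\C$ with multiplicity at least $\dim A$.
\item[(R3)] There is $z_0\in A^\varphi(k)$ such that $T_G$ is generated, as a $\Gamma_k$-module, by the differences
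\[
c_{w,g}(z_0)-c_{w',g}(z_0),
\]
where $(w,g)$ and $(w',g)$ run over ramified pairs with $w,w'$ not above $S$.
\end{description}
\end{definition}

\begin{theorem}\label{th:rich}
Suppose that $G$ is nontrivial and that one of the following holds:
\begin{enumerate}
\item $G$ is a $p$-group and $M$ is tight;
\item $G$ is cyclic of order $m$, and the cyclotomic polynomial $\Phi_m$ of a generator kills $M$.
\end{enumerate}
Then there is a field $k$ as in \S\ref{ss:fields} such that, for every finite set $S$, some $\varphi\colon\Gamma_k\to G$ is rich outside $S$.
\end{theorem}

In (2) the lattice $M$ is automatically tight. The two cases are proved in \S\ref{ss:pgroup} and \S\ref{ss:composite}.

\subsection{Explicit reciprocity law}

Let $n=\ell n'\in\mathcal N$, and let $\varphi\colon C_n\to G$ be a homomorphism, viewed as one on $\Gamma_k$. Let $\sigma$ generate $C_\ell$, and put $g=\varphi(\sigma)$. Let $w$ be a place above a prime $\lambda\mid\ell$ of $K$.

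\begin{proposition}\label{pr:reciprocity}
Let $E=E_i$, $u\in M_i^{(g)}$ and $y\in\ES(E)$. Assume that $a_\ell\equiv2\pmod m$ and $\sigma_\lambda y_{n'}=y_{n'}$. Then there is $z\in A^\varphi(k)$ with the following properties.
\begin{enumerate}
\item We have $c_{w,g}(z)=t\otimes u$, where $t\in T_i$ is such that the point $t/m\in E[m]$ satisfies
\[
\red_w(t/m)=\frac{|E(\F_\ell)|}{m}\,\red_w\bigl(\Tr_{k_{n'}/k}y_{n'}\bigr).
\]
\item We have $c_{w',g'}(z)=0$ if $w'$ lies above a prime $\ell'\mid n'$ and $g'$ is the image of a generator of $C_{\ell'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Q=y_n-\frac{a_\ell-2}{m}y_{n'}$. By (E1) and (E2), for every $\eta\in C_{n'}$,
\begin{equation}\label{eq:Q}
\sum_{a=0}^{m-1}\sigma^aQ=0,\qquad \red_w(\eta Q)=\frac{\ell+1-a_\ell}{m}\red_w(\eta y_{n'}).
\end{equation}
For $0\leq a\leq m$, put $u_a=\sum_{b=0}^{a-1}g^{-b}u$. Then $u_0=u_m=0$, so the index may be read modulo $m$, and $gu_a=gu+u_{a-1}$. Define
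\[
z'=\sum_{a\bmod m}\sigma^aQ\otimes u_a\in A(k_n),\qquad z=\sum_{\eta\in C_{n'}}\varphi(\eta)^{-1}(\eta z').
\]
We have $gz'-\sigma z'=\sum_a\sigma^aQ\otimes gu=0$. It follows that $z\in A^\varphi(k)$.

Since $\sigma$ is in the inertia group at $w$, we have $\red_w(\eta z')=\red_w(\eta Q)\otimes u^*$, where $u^*=\sum_au_a$. By \eqref{eq:Q}, the point $\red_w(\eta Q)$ is killed by $m$, so it is the reduction of $t_\eta/m$ for some $t_\eta\in T_i$. Summing $(1-g^{-1})u_a=u-g^{-a}u$ over $a$ gives $(g-1)u^*=m\,gu$. Therefore
\[
\beta_g\bigl((t_\eta/m)\otimes u^*\bigr)=t_\eta\otimes gu=t_\eta\otimes u\quad\text{in }T_G.
\]
As $\beta_g$ is $G$-invariant, $c_{w,g}(z)=(\sum_\eta t_\eta)\otimes u$. Together with \eqref{eq:Q} this gives (1).

For (2), the group $C_{\ell'}$ acts trivially on reductions at $w'$. So $\red_{w'}(z)$ lies in the image of the endomorphism $\sum_{a\bmod m}g'^{-a}$. This image is a connected subgroup of the fixed locus of $g'$.
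\end{proof}

\subsection{Mutually split primes}

The next lemma, which is of the kind used in Scholz's construction of nilpotent extensions, supplies the hypothesis $\sigma_\lambda y_{n'}=y_{n'}$. Put $F_0=K[1](\mu_m)$.

\begin{lemma}\label{le:primes}
Suppose that $m\geq3$ is a prime power. Let $\Omega\supseteq F_0$ be a finite Galois extension of $\Q$, let $\gamma_1,\dots,\gamma_t\in\Gamma_{F_0}$, and let $S$ be a finite set of primes. Then there are distinct primes $\ell_1,\dots,\ell_t\in\mathcal L\setminus S$, unramified in $\Omega$, and places $w_j\mid\ell_j$ such that
\begin{enumerate}
\item the Frobenius at $w_j$ acts on $\Omega$ as $\gamma_j$;
\item the prime $\lambda_j$ of $K$ below $w_j$ splits completely in $K_{\ell_{j'}}$ for all $j'\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the primes have been chosen for $j<t$. Each $\lambda_j$ splits in $K[1]$, so it has a generator $\alpha_j$. Let $\Omega'$ be the compositum over $j<t$ of the fields
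\[
F_0K_{\ell_j}\qquad\text{and}\qquad F_0\bigl((\alpha_j/\bar\alpha_j)^{1/m}\bigr).
\]
They are cut out by characters $\chi_j$ and $\psi_j$ of $\Gamma_{F_0}$ of order $m$. Both are totally ramified above $\ell_j$ and unramified above the other chosen primes.

We claim that $\Omega\cap\Omega'=F_0$. Suppose that $\prod_j\chi_j^{a_j}\psi_j^{b_j}$ factors through $\Gal(\Omega/F_0)$. Then each $\theta_j=\chi_j^{a_j}\psi_j^{b_j}$ is unramified above $\ell_j$. Some element of $\Gamma_{K[1]}$ inverts $\mu_m$, and conjugation by it fixes $\chi_j$ and inverts $\psi_j$. Hence $\chi_j^{2a_j}$ and $\psi_j^{2b_j}$ are unramified above $\ell_j$, and so are trivial. If $m$ is odd, this gives $\theta_j=1$. If $m$ is even, then $\ell_j\equiv1\pmod4$, and both fields above have quadratic subextension $F_0(\sqrt{\ell_j})$. So $\theta_j$ is either trivial or cuts out this ramified extension, and again $\theta_j=1$. This proves the claim.

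By Chebotarev's theorem, we may choose a new prime $\ell_t\notin S$, prime to $6Nmdr$ and unramified in $\Omega\Omega'$, and a place $w_t$ whose Frobenius is $\gamma_t$ on $\Omega$ and trivial on $\Omega'$. Then $\ell_t\in\mathcal L$, and $\lambda_t$ splits in $K_{\ell_j}$ for $j<t$. Moreover $\alpha_j/\bar\alpha_j$ is an $m$-th power modulo $\lambda_t$. Under the isomorphism
\[
(O_K/\ell_t)^\times/(\Z/\ell_t)^\times\to(O_K/\lambda_t)^\times,\qquad a\mapsto a/\bar a,
\]
this says that $\lambda_j$ splits in $K_{\ell_t}$.
\end{proof}

\subsection{Groups of prime power order}\label{ss:pgroup}

\begin{proof}[Proof of Theorem~\ref{th:rich}(1)]
Let $m\geq3$ be a power of $p$ that kills $G$.

\emph{Step 1: the ground field.}
Since $M$ is tight, there is a finite set $J_1$ of triples $j=(i_j,g_j,u_j)$, with $u_j\in M_{i_j}^{(g_j)}$, such that the $u_j$ generate $M$ and the $g_j$ generate $G$. (We allow $u_j=0$.) Let $J$ be the disjoint union of $J_1$ and a second copy $\{j^*:j\in J_1\}$ carrying the same triples.

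Choose distinct odd primes $h_j\neq p$ for $j\in J\cup\{0\}$, and let $h$ be their product. Make the choices of \S\ref{ss:fields}. Then $\Delta$ is the product of groups $\langle\delta_j\rangle$ of order $h_j$. With $j,j'$ running over $J\cup\{0\}$, put
\[
\tau_j=\prod_{j'\neq j}\delta_{j'},\qquad
\varepsilon_j=(1-\delta_j)\prod_{j'\neq j}\ \sum_{a=0}^{h_{j'}-1}\delta_{j'}^a .
\]
Choose $R$ larger than $\dim A$ and than all $\dim_{\F_p}H^1(\Gal(F/\Q),E_i[p])$, and take $k$ from Proposition~\ref{pr:indivisible}. Put
\[
\mathcal P_{i,j}=\{y_1:y\in\varepsilon_j\ES(E_i)\}\subseteq E_i(k).
\]
These groups have three properties.
\begin{enumerate}
\item[(a)] The image of $\mathcal P_{i,j}$ in $E_i(k)/pE_i(k)$ has dimension at least $R$.
\item[(b)] The element $\tau_j$ acts trivially on $\varepsilon_j\ES(E_i)$.
\item[(c)] For $j'\neq j$, the operator $2-\tau_{j'}-\tau_{j'}^{-1}$ is invertible on $\mathcal P_{i,j}/p\mathcal P_{i,j}$.
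\end{enumerate}
For (c), note that the operator acts as $(1-\delta_j)(1-\delta_j^{-1})$, that $\sum_a\delta_j^a$ acts as zero, and that $h_j\neq p$.

\emph{Step 2: the Frobenius elements.}
Fix $j\in J$ and write $E=E_{i_j}$. The kernel of $H^1(k,E[p])\to H^1(kF,E[p])$ is $H^1(\Gal(F/\Q),E[p])$. By (a), some $P_j\in\mathcal P_{i_j,j}$ is not divisible by $p$ in $E(kF)$. Choose $P'_j$ with $pP'_j=P_j$. The homomorphism
\begin{equation}\label{eq:kummer}
\Gamma_{kF}\to E[p],\qquad\gamma\mapsto\gamma P'_j-P'_j,
\end{equation}
has nonzero $\Gamma_k$-stable image, so it is surjective.

By (A2), some element of $\Gal(F/\Q)$ acts on $E[m]$ by $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $p\nmid b$. Replacing it by a power prime to $p$, we may assume that its order is a power of $p$. By Lemma~\ref{le:image}, it lifts to an element $\gamma_j\in\Gamma_\Q$ that acts on $k$ as $\tau_j$. Then $\gamma_j$ fixes $F_0$ and $P_j$. Using \eqref{eq:kummer}, we adjust $\gamma_j$ by an element of $\Gamma_{kF}$ so that
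\begin{equation}\label{eq:gamma}
\gamma_jP'_j-P'_j\notin(\gamma_j-1)E[p].
\end{equation}

\emph{Step 3: the twist.}
Given $S$, apply Lemma~\ref{le:primes} to the $\gamma_j$ and to the Galois closure $\Omega$ of $kF(P'_j:j\in J)$. Put $n=\prod_{j\in J}\ell_j$. Let $\varphi\colon C_n\to G$ send a generator of $C_{\ell_j}$ to $g_j$. Then (R1) holds, and each $(w_j,g_j)$ is a ramified pair.

Each $\gamma_j$ is unipotent on every $E_i[p]$, so $a_{\ell_j}(E_i)\equiv2\pmod p$. For $n'\mid n$ and $y\in\ES(E_i)$, relation (E1) gives
\begin{equation}\label{eq:trace}
\Tr_{k_{n'}/k}y_{n'}=\prod_{\ell_j\mid n'}\bigl(a_{\ell_j}(E_i)-\tau_j-\tau_j^{-1}\bigr)y_1 .
\end{equation}

\emph{Step 4: the rank.}
Apply \eqref{eq:trace} with $n'=n$ and $y\in\varepsilon_0\ES(E_i)$. By (a) and (c), there are $R$ points of $E_i(L)$ whose traces to $k$ are independent in $E_i(k)/pE_i(k)$. The traces remain independent in $E_i(L)/pE_i(L)$, because $E_i(L)$ is torsion free. The resulting map $\F_p[G]^R\to E_i(L)/pE_i(L)$ is thus injective on $G$-invariants. As $G$ is a $p$-group, it is injective. So $E_i(L)$ contains $\Z[G]^R$, which gives (R2).

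\emph{Step 5: the components.}
Fix $j\in J_1$, and write $E=E_{i_j}$, $\ell=\ell_j$ and $n'=n/\ell$. By \eqref{eq:trace} and (c), there is $y\in\varepsilon_j\ES(E)$ such that
\[
\Tr_{k_{n'}/k}y_{n'}\in P_j+p\mathcal P_{i_j,j}.
\]
By Lemma~\ref{le:primes}, $\sigma_{\lambda_j}$ acts on $k_{n'}$ as $\tau_j$, so it fixes $y_{n'}$ by (b). Also $a_\ell\equiv2\pmod m$. Proposition~\ref{pr:reciprocity} now gives $z_j\in A^\varphi(k)$ with
\[
c_{w_j,g_j}(z_j)=t_j\otimes u_j,\qquad c_{w_{j'},g_{j'}}(z_j)=0\quad(j'\in J,\ j'\neq j).
\]

We claim that $t_j\notin pT_{i_j}$. By (b), the points of $\mathcal P_{i_j,j}$ reduce at $w_j$ into $E(\F_\ell)$. The $p$-part of $E(\F_\ell)$ is cyclic of order divisible by $m$, by the choice of $\gamma_j$ on $E[m]$. Under the Kummer isomorphism
\[
E(\F_\ell)/pE(\F_\ell)\simeq E[p]/(\gamma_j-1)E[p],
\]
condition \eqref{eq:gamma} says that $\red_{w_j}(P_j)$ is not divisible by $p$. So the reduction of $\Tr_{k_{n'}/k}y_{n'}$ projects to a generator of the $p$-part. Its multiple by $|E(\F_\ell)|/m$ has order exactly $m$, which proves the claim.

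By Lemma~\ref{le:image} and Nakayama's lemma, $t_j$ generates $T_{i_j}\otimes\Z_p$ as a $\Gamma_k$-module. Since $T_G$ is a finite $p$-group and the $u_j$ generate $M$, the elements $t_j\otimes u_j$ generate $T_G$ as a $\Gamma_k$-module. For $z_0=\sum_{j\in J_1}z_j$, we have
\[
c_{w_j,g_j}(z_0)-c_{w_{j^*},g_j}(z_0)=t_j\otimes u_j\qquad(j\in J_1).
\]
This gives (R3).
\end{proof}

\subsection{Cyclic groups of composite order}\label{ss:composite}

\begin{proof}[Proof of Theorem~\ref{th:rich}(2)]
By case (1), we may assume that $m$ is not a prime power. Then $1-\zeta_m$ is a unit, so $T_G=0$ and (R3) holds trivially.

Let $h$ be an odd prime not dividing $m$, let $\delta$ generate $\Delta$, and put $R=\dim A$. Take $k$ from Proposition~\ref{pr:indivisible}, for any one prime dividing $m$. For $n\in\mathcal N$ and a character $\chi$ of $C_n$, let $V_i(n,\chi)\subseteq E_i(k_n)\otimes\Qb$ be the span of the vectors
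\[
y_{n,\chi}=\sum_{\sigma\in C_n}\chi(\sigma)^{-1}\sigma y_n,\qquad y\in(1-\delta)\ES(E_i).
\]
Call $(n,\chi)$ \emph{good} if $n$ is prime to $S$ and $\dim V_i(n,\chi)\geq R$ for all $i$. The pair $(1,1)$ is good.

It suffices to find a good pair with $\chi$ of order $m$. Indeed, identifying $\mu_m$ with $G$ then gives a surjection $\varphi\colon C_n\to G$, which satisfies (R1). It satisfies (R2) because all faithful characters of $G$ have the same multiplicity in the rational representation $E_i(L)\otimes\Q$.

So let $(n,\chi)$ be good, and let $p^a$ divide $m$ exactly, where $p$ does not divide the order of $\chi$. We construct a good pair whose character is $\chi\psi$, with $\psi$ of order $p^a$.

By Lemma~\ref{le:image}, there are distinct primes $\ell_1,\ell_2,\dots\in\mathcal L\setminus S$, prime to $n$, with Frobenius trivial on $F$ and equal to $\delta$ on $k_n$. Put $n_t=n\ell_1\cdots\ell_t$. Let $k'_t$ be the maximal $p$-extension of $k_n$ in $k_{n_t}$. Its group is $\Pi_t\simeq(\Z/p^a\Z)^t$, and we regard $\Pi_{t-1}$ as a direct factor of $\Pi_t$.

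For $y\in(1-\delta)\ES(E_i)$, let $y^{(t)}$ be the trace of $y_{n_t}$ to $k'_t$. By (E1),
\[
\Tr_{k'_t/k'_{t-1}}y^{(t)}=U_t\,y^{(t-1)},\qquad U_t=a_{\ell_t}(E_i)-\sigma_t-\sigma_t^{-1},\qquad\sigma_t\in\delta\Pi_{t-1}.
\]
The point $y^{(t)}$ is killed by $\sum_b\delta^b$. In $\Z_p[\Delta\times\Pi_t]/(\sum_b\delta^b)$, each of $U_1,\dots,U_t$ is congruent to the unit $(1-\delta)(1-\delta^{-1})$ modulo the Jacobson radical, and so is a unit.

Embed $\Qb$ in $\overline{\Q}_p$, and put $\Lambda_t=E_i(k'_t)\otimes\Z_p[\chi]$. The elements
\[
v_t=(U_1\cdots U_t)^{-1}\sum_{\sigma\in C_n}\chi(\sigma)^{-1}\sigma y^{(t)}\in\Lambda_t
\]
are compatible under traces, and $v_0=y_{n,\chi}$. Each $\Lambda_t$ is a finite free $\Z_p[\chi]$-module. The submodule $\Lambda_{t-1}$ consists of the invariants of a group, so it is a direct summand. Hence there is a linear retraction $\rho\colon\bigcup_t\Lambda_t\to\Lambda_0$. Giving $\sigma\in\Pi_t$ the mass $\rho(\sigma v_t)$ defines a $\Lambda_0$-valued measure on $\varprojlim\Pi_t$ of total mass $v_0$.

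For each $i$, choose $R$ Euler systems whose vectors $v_0$ are linearly independent. Apply Lemma~\ref{le:measure} below to the direct sum of all the resulting measures. For any $b$, we obtain $t$ and a character $\psi$ of $\Pi_t$ of order $p^a$ such that
\[
\rho\Bigl(\sum_{\sigma\in\Pi_t}\psi(\sigma)^{-1}\sigma v_t\Bigr)\equiv v_0\pmod{p^b}
\]
for all these systems. If $b$ is large, then for each $i$ the $R$ vectors $\sum_\sigma\psi(\sigma)^{-1}\sigma v_t$ are linearly independent. They lie in $V_i(n_t,\chi\psi)\otimes\overline\Q_p$, because this space is stable under $\Delta\times\Pi_t$. Thus $(n_t,\chi\psi)$ is good. Induction on the primes dividing $m$ finishes the proof.
\end{proof}

\subsection{Appendix: A congruence for horizontal measures}

Nonvanishing theorems for measures of this kind are due to Kriz and Nordentoft \cite{KN23}. The form we need follows from Ramsey's theorem.

\begin{lemma}\label{le:measure}
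Let $\mu$ be a measure on $\Pi=\prod_{t\geq1}\Z/p^a\Z$ with values in a finitely generated $\Z_p$-module $\Lambda$, and let $b\geq1$. There is a continuous character $\psi$ of $\Pi$ of order $p^a$ such that
\[
\int\psi\,d\mu\equiv\mu(\Pi)\pmod{p^b}\quad\text{in }\Lambda\otimes\Z_p[\zeta_{p^a}].
\]
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_{p^a}$, and work in the finite group $\Lambda\otimes\Z_p[\zeta]/p^b$. For a finite set $X$ of indices, put
\[
\psi_X(x)=\prod_{t\in X}\zeta^{x_t},\qquad c(X)=\int\prod_{t\in X}(\zeta^{x_t}-1)\,d\mu(x).
\]
Then $\int\psi_X\,d\mu=\sum_{X'\subseteq X}c(X')$. Choose $D$ with $(\zeta-1)^D\equiv0\pmod{p^b}$, so that $c(X')=0$ for $|X'|\geq D$. By Ramsey's theorem, there is an infinite set of indices on whose finite subsets $c(X')$ depends only on $|X'|$. Take $X$ inside it with $|X|=p^bD!$. Then $p^b$ divides $\binom{|X|}{v}$ for $0<v<D$, so $\int\psi_X\,d\mu=c(\emptyset)=\mu(\Pi)$.
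\end{proof}

\section{The Hilbert property}\label{s:hilbert}

It remains to pass from rich twists to covers of $A/G$. Until \S\ref{ss:end}, we assume that $G$, $M$ and $k$ are as in Theorem~\ref{th:rich}.

Let $O$ be the image of $\Z[G]$ in $\operatorname{End}(M)$. If $\fq$ is a maximal ideal of $O$ that does not contain $I$, then $O_\fq$ is a discrete valuation ring. In case (1) this holds because $\fq$ does not lie above $p$, and in case (2) because $O=\Z[\zeta_m]$.

\subsection{Kummer classes}

Let $\fq$ be a maximal ideal of $O$ with residue field $\kappa$ of characteristic $q$. Every quotient $D$ of the $\kappa[\Gamma_k]$-module $T/\fq T$ is a quotient of $A[q]$. So the Kummer map induces an $O$-linear map
\[
\partial_D\colon A^\varphi(k)\to H^1(k,D^\varphi).
\]

\begin{lemma}\label{le:kummer}
Suppose that $\varphi$ is surjective and satisfies {\rm(R2)}.
\begin{enumerate}
\item If $\fq$ does not contain $I$, there is $z_\fq\in A^\varphi(k)$ with $\partial_D(z_\fq)\neq0$ for every nonzero quotient $D$ of $T/\fq T$.
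\item The group $A^\varphi(k)$ is Zariski dense in $A^\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\mathfrak p$ be the minimal prime of $O$ contained in $\fq$. Then $O'=O/\mathfrak p$ is a ring of cyclotomic integers, and $O'_\fq=O_\fq$. Choose a $\kappa$-basis of each $M_i/\fq M_i$. Lift it to elements of $M_i$ killed by $\mathfrak p$; this is possible because some element of $1+\fq$ kills $\mathfrak p$.

Each lift defines a $G$-equivariant map $B_a=E_{i(a)}\otimes O'\to A$. There are at most $\dim A$ indices $a$, and
\[
T/\fq T=\bigoplus_aV_a,\qquad V_a=E_{i(a)}[q]\otimes_{\F_q}\kappa .
\]
As $\fq O'$ is an invertible ideal, the Kummer map of the isogeny $B_a\otimes_{O'}\fq O'\to B_a$ embeds $B_a^\varphi(k)/\fq B_a^\varphi(k)$ in $H^1(k,V_a^\varphi)$. By (R2), its image $H_a$ has $\kappa$-dimension at least $\dim A$. The image of $\partial_{T/\fq T}$ contains $\bigoplus_aH_a$.

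The $V_a$ are absolutely simple by Lemma~\ref{le:image}. Identify those that are isomorphic. Choose $s_a\in H_a$ so that the classes belonging to the same module are linearly independent, and let $z_\fq$ have Kummer class $(s_a)_a$. Its image in a simple quotient of $T/\fq T$ is a nontrivial linear combination of independent classes, and so is nonzero. This proves (1).

For (2), let $A_0$ be the identity component of the closure of $A^\varphi(k)$. It is $G$-stable. Suppose that $A_1=A^\varphi/A_0$ is nonzero. The image of $A^\varphi(k)$ in $A_1$ is finite. Choose a prime $q$ dividing neither its order nor $|G|$, and choose $\fq\mid q$ with $A_1[q]/\fq A_1[q]\neq0$. This module is $D^\varphi$ for a nonzero quotient $D$ of $T/\fq T$, and $\partial_D=0$. Since $|G|$ kills $T_G$, the ideal $\fq$ does not contain $I$. This contradicts (1).
\end{proof}

\subsection{Avoiding covers}

We use the main theorem of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier.

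\begin{theorem}[{\cite[Theorem~1.3]{CDJLZ}}]\label{th:cdjlz}
Let $B$ be an abelian variety over a number field $k$, and let $\Lambda\subseteq B(k)$ be a Zariski dense subgroup. Given finitely many covers of $B$ that are not \'etale, there is a coset in $\Lambda$ of a subgroup of finite index, no point of which lifts to a $k$-point of one of the covers.
\end{theorem}

\begin{proposition}\label{pr:hilbert}
The variety $Y=A/G$ has the Hilbert property over $k$.
\end{proposition}

\begin{proof}
Consider finitely many covers $Z\to Y$ of degree at least two. We may assume that they are geometrically integral, since otherwise they have no $k$-points. Let $Y^\circ\subseteq Y$ be a dense open set over which $A$ is a $G$-torsor and every $Z$ is \'etale. Let $A^\circ$ be its preimage.

For each $Z$, let $W\to A$ be the normalization of $A$ in $Z\times_YA^\circ$. It carries an action of $G$. For any $\varphi$, a point $z\in A^\varphi(k)\cap A^\circ$ maps to a point of $Y(k)$. If that point lifts to $Z(k)$, then $z$ lifts to $W^\varphi(k)$. So it suffices to find $\varphi$ and a dense subset of $A^\varphi(k)$ that lifts to no $W^\varphi(k)$.

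Suppose that $W$ is geometrically connected and \'etale over $A$. Its geometric deck group $D$ is a nonzero finite quotient of $T$, with commuting actions of $O$ and $\Gamma_k$. Choose a maximal ideal $\fq$ with $D\neq\fq D$. We may replace $W$ by $W/\fq D$, which is again a $G$-equivariant cover over $k$. After this, each $W$ has one of four types:
\begin{enumerate}
\item[(i)] $W$ is geometrically disconnected;
\item[(ii)] $W$ is geometrically connected and \'etale, and $D$ is a quotient of $T/\fq T$ with $I\not\subseteq\fq$;
\item[(iii)] $W$ is geometrically connected and \'etale, and $D$ is a quotient of $T/\fq T$ with $I\subseteq\fq$;
\item[(iv)] $W$ is geometrically connected and not \'etale.
\end{enumerate}
Choose a finite set $S$ containing the primes dividing $N|G|$, with two further properties. First, $\Gamma_k$ acts on every $\pi_0(W_{\Qb})$ without ramification outside $S$. Second, every $W$ of type (iii) extends to a $G$-equivariant finite \'etale cover $\mathcal W\to\mathcal A$ of the abelian scheme over $O_k[1/S]$. By Theorem~\ref{th:rich}, some $\varphi$ is rich outside $S$.

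\emph{Type (i).}
Since $Z$ is geometrically integral, $G$ acts transitively on $\pi_0(W_{\Qb})$, with a stabilizer $H\neq G$. The Galois action commutes with $G$, so it is given by a homomorphism $\alpha\colon\Gamma_k\to G/H$. A point of $W^\varphi(k)$ would force $\varphi\equiv\alpha\pmod H$, which contradicts (R1). So $W^\varphi(k)$ is empty.

\emph{Type (ii).}
For some $g\in G$, the element $g-1$ is invertible on $D$. So $g$ has a unique fixed point in the fibre of $W$ above $0$. By uniqueness, this point is $k$-rational and fixed by $G$. With it as origin, $W\to A$ is a $G$-equivariant isogeny with kernel $D$. A point $z$ lifts to $W^\varphi(k)$ only if $\partial_D(z)=0$. By Lemma~\ref{le:kummer}(1), no point of $z_\fq+\fq A^\varphi(k)$ lifts.

\emph{Type (iii).}
Here $D$ is a nonzero quotient of the $\Gamma_k$-module $T_G$. Write $D=T/T'$ and $W(\C)=(T\otimes\R)/T'$. Each $g\in G$ acts by $x\mapsto gx+b_g$ for some $b_g\in D$. So the image of $W^g$ in $A^g$ is the union of the components on which $\beta_g=-b_g$ in $D$.

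The same description holds after reduction at a place not above $S$. Indeed, $\mathcal W^g$ is open and closed in the finite \'etale cover $\mathcal W\times_{\mathcal A}\mathcal A^g$ of $\mathcal A^g$, so its image is open and closed in $\mathcal A^g$.

Suppose that $z$ lifts to $W^\varphi(k)$, and let $(w,g)$ be a ramified pair with $w$ not above $S$. The reduction of the lift at $w$ is fixed by $g$. Hence $c_{w,g}(z)=-b_g$ in $D$, which does not depend on $w$. If $z$ lay in $z_0+\fq A^\varphi(k)$, all the differences in (R3) would vanish in $D$, and we would have $D=0$. So no point of this coset lifts.

\emph{Type (iv).}
Only finitely many ideals $\fq$ occur in types (ii) and (iii), and for each of them we have prescribed one class modulo $\fq A^\varphi(k)$. By the Chinese remainder theorem, there is a coset $z_1+\Lambda$, with $\Lambda\subseteq A^\varphi(k)$ of finite index, that avoids all covers of types (i)--(iii). The group $\Lambda$ is dense by Lemma~\ref{le:kummer}(2).

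Apply Theorem~\ref{th:cdjlz} to $\Lambda$ and to the covers $W^\varphi\to A^\varphi$ of type (iv), composed with translation by $-z_1$. We obtain a coset of a finite index subgroup of $A^\varphi(k)$ that avoids all the covers. Such a coset is Zariski dense.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{th:cyclotomic}]
Take $M_i=\Z[\zeta_m]$ for all $i$, and apply Proposition~\ref{pr:hilbert} in case (2) of Theorem~\ref{th:rich}.
\end{proof}

For the second theorem we need three standard facts.
\begin{itemize}
\item The Hilbert property is a birational invariant and persists under finite extensions of the ground field \cite[Chapter~3]{Ser08}.
\item For smooth projective varieties over a number field, the weak Hilbert property is a birational invariant and is stable under products \cite[Theorem~1.9 and \S3]{CDJLZ}.
\item An abelian variety has the weak Hilbert property over every sufficiently large number field \cite[Theorem~1.3 and Corollary~1.8]{CDJLZ}.
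\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $G$ is nontrivial. By (A2), an admissible curve has no complex multiplication. If two admissible curves are isogenous over $\Qb$, then one is isogenous over $\Q$ to a quadratic twist of the other, and so is isomorphic to that twist by (A1). Hence, over a finite extension, $A$ with its action of $G$ has the form $\prod_iE_i\otimes M_i$ of \S\ref{ss:notation}.

In case (2), no nontrivial element of $G$ has the eigenvalue $1$ on $M$. So every character occurring in $M$ is faithful, and we are in case (2) of Theorem~\ref{th:rich}. Proposition~\ref{pr:hilbert} gives the result.

In case (1), put $M'_i=\sum_gM_i^{(g)}$. The lattice $M'=\bigoplus_iM'_i$ is tight and faithful, and $M_i^G\oplus M'_i$ has finite index in $M_i$. Put
\[
B=\prod_iE_i\otimes M_i^G,\qquad A'=\prod_iE_i\otimes M'_i .
\]
The $G$-equivariant isogeny $B\times A'\to A$ preserves stabilizers. Indeed, if $x\in T\otimes\R$ and $(g-1)x\in T$, then $(g-1)x$ lies in $\bigoplus_iT_i\otimes M_i^{(g)}$, which is contained in the period lattice of $A'$. Therefore
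\[
B\times(A'/G)\to A/G
\]
is finite \'etale.

Let $X\to A/G$ be a projective resolution, and let $X'\to X$ be the pullback of this \'etale cover. Then $X'$ is a smooth projective model of $B\times(A'/G)$. By Proposition~\ref{pr:hilbert} for $A'$ and the facts above, $X'$ has the weak Hilbert property over every sufficiently large number field.

If $Z\to X$ is a cover that is not \'etale, then no component of $Z\times_XX'$ is \'etale over $X'$, because each component is a surjective \'etale cover of $Z$. Given finitely many such $Z$, the rational points of $X'$ that avoid all these components are dense. Their images in $X$ are dense and avoid every $Z$. So $X$, and with it every smooth projective model of $A/G$, has the weak Hilbert property over a finite extension.
\end{proof}

\end{document}
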